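\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Solid-liquid Gibbs free energy difference from interface pinning\\ without a field on the bulk phases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Interface pinning obtains the Gibbs free energy difference $\Delta\mu$ between a solid and a liquid from the mean force of a spring attached to a crystalline order parameter. We show that this force also distorts the two bulk phases. Away from coexistence the usual formula therefore has an error, generically of second order in $\Delta\mu$, that survives the thermodynamic limit. We remove this error by attaching the spring to the number of particles between two free marker planes that bind to the interfaces. The bulk phases then feel no force, and the order parameter needs no calibration. We derive an estimator of $\Delta\mu$ from one equilibrium run whose systematic error is bounded by properties of the pure phases alone, whatever the spring and whatever the interactions at the interfaces. For short-ranged models, including the truncated Lennard-Jones model, we prove that at positive pressure and fixed cross section the error vanishes exponentially with the thickness of the slabs. The results are analytical, and no simulations are reported.
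\end{abstract}

\maketitle

\section{Introduction}

The Gibbs free energy difference per particle between a solid and a liquid, $\Delta\mu=\mu_s-\mu_l$, is a basic input to the theory of freezing. Its zero is the melting line, and its value away from that line drives nucleation and growth. An unbiased two-phase simulation reveals its sign, because the stable phase grows \cite{ladd1977,vega2008}. The interface pinning (IP) method of Pedersen and coworkers \cite{pedersen2013,pedersen_short} turns such a simulation into an equilibrium measurement. A spring energy $\frac{\kappa}{2}(Q-a)^2$ on an order parameter $Q$ keeps both phases in the box, and $\Delta\mu$ is estimated by
\begin{equation}\label{lin}
\Delta\mu_{\rm lin}=F\,\frac{\Delta Q}{N},\qquad F=-\kappa[\langle Q\rangle'-a].
\end{equation}
Here $N$ is the number of particles, the prime denotes the biased ensemble, and $\Delta Q$ is the difference between the values of $Q$ in separate runs of the pure phases. Equation (\ref{lin}) assumes that $Q$ responds to the spring only by converting one phase into the other. A force on $Q$, however, acts throughout the box and changes the phases themselves.

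The aim of this paper is a pinning method that is free of this defect. The idea is to pull on a particle count, since the field conjugate to a count is a constant potential and exerts no force in the bulk. Section \ref{sec:bias} determines what Eq. (\ref{lin}) measures. Section \ref{sec:method} introduces marker pinning and derives the main result, Eqs. (\ref{est}) and (\ref{bound}). Section \ref{sec:bind} describes how the markers are bound to the interfaces. Section \ref{sec:err} proves exponential convergence and examines the remaining errors. Section \ref{sec:adv} compares the method with earlier work, and a summary follows.

\section{What a spring on an order parameter measures}\label{sec:bias}

We use the $Np_zT$ ensemble of Ref. \cite{pedersen2013}. The periodic box has a fixed cross section $A=XY$ and a fluctuating length $Z$. We write $\beta=1/k_BT$, and $\Delta$ always means solid minus liquid.

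Normalize $Q$ to be extensive. Let $\mu_\alpha(h)$ be the Gibbs free energy per particle of phase $\alpha=s,l$ when $-hQ$ is added to the energy. Define $q_\alpha=-\partial\mu_\alpha/\partial h$ and $\chi_\alpha=\partial q_\alpha/\partial h$. In this section we make two standard assumptions about a first-order transition.
\begin{description}
\item[a] Both branches are continuously differentiable from $h=0$ to a field $h_*$ at which they cross.
\item[b] The phases coexist at $h_*$, and an interface costs only a surface free energy. That is, for $x$ between $q_l(h_*)$ and $q_s(h_*)$ and any $\delta>0$, the probability of $|Q/N-x|<\delta$ in the field $h_*$ is $e^{-o(N)}$.
\end{description}
Take $\kappa\le\kappa_0/N$ with $\kappa_0$ fixed. A fixed spring constant in the normalization of Ref. \cite{pedersen2013} corresponds to equality. Choose the anchor such that $a_*=a-h_*/\kappa$ equals $xN$, with $x$ as above.

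Completing the square gives
\begin{equation}
\tfrac{\kappa}{2}(Q-a)^2=-h_*Q+k_BT\,\Phi+\text{const.},
\end{equation}
where $\Phi=\beta\kappa(Q-a_*)^2/2$. The pinned ensemble is thus the ensemble in the field $h_*$, denoted by $\langle\cdot\rangle_*$, reweighted by $e^{-\Phi}$. By Jensen's inequality, $\langle\Phi\rangle'\le\ln\langle e^{\Phi}\rangle'=-\ln\langle e^{-\Phi}\rangle_*$. Since $F-h_*=-\kappa\langle Q-a_*\rangle'$, assumption (b) gives
\begin{align}
(F-h_*)^2&\le2\kappa k_BT\langle\Phi\rangle'\nonumber\\
&\le-2\kappa k_BT\ln\langle e^{-\Phi}\rangle_*\le\kappa_0^2\delta^2+o(1).
\end{align}
As $\delta$ is arbitrary, $F\to h_*$. The spring measures the field that restores coexistence.

Equation (\ref{lin}) therefore converges to $h_*\Delta q(0)$. The true difference follows by integrating $\partial\Delta\mu/\partial h=-\Delta q$ from $0$ to $h_*$, which gives $\Delta\mu=\int_0^{h_*}\Delta q(h)\,dh$. In the thermodynamic limit
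\begin{align}
\Delta\mu_{\rm lin}-\Delta\mu&=-\int_0^{h_*}[\Delta q(h)-\Delta q(0)]\,dh\nonumber\\
&=-\frac{\Delta\chi(0)}{2\,\Delta q(0)^2}\,\Delta\mu^2+o(\Delta\mu^2).\label{bias}
\end{align}
The second line holds when the susceptibilities are finite and continuous at $h=0$. The error vanishes at coexistence, so melting lines found by iteration are not affected. Elsewhere, neither a larger box nor a longer run removes it.

As a solvable example, let $Q$ count particles classified as solid-like. Suppose that all crystal particles are so classified, and that each liquid particle is misclassified independently with probability $f$. Then $\mu_s(h)=\mu_s-h$ and $\mu_l(h)=\mu_l-k_BT\ln(1-f+fe^{\beta h})$. Solving for $h_*$ yields
\begin{equation}
\Delta\mu_{\rm lin}=(1-f)\left[\Delta\mu+k_BT\ln\frac{1-f}{1-fe^{\beta\Delta\mu}}\right].
\end{equation}
This exceeds $\Delta\mu$ by $f\beta\Delta\mu^2/[2(1-f)]$ to leading order, as Eq. (\ref{bias}) requires.

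\section{The marker pinning method}\label{sec:method}

Consider $N$ identical particles with a translation-invariant energy $U=\sum_je_j$. We assume that $e_j$ depends only on particles whose distance from $j$ along $z$ is less than $r_0$.

Away from coexistence one phase is metastable, and its free energy needs a definition. As usual \cite{penrose1971}, we use restricted ensembles. Phase $\alpha$ has the energies $e_j^\alpha=e_j+\phi_j^\alpha$, where the penalty $\phi_j^\alpha$ also has range $r_0$. It is zero in the environments typical of phase $\alpha$ and suppresses large nuclei of the other phase. A run in which no such nucleus appears does not feel it. We let $\mu_\alpha$ be the Gibbs free energy per particle of an infinitely long sample of phase $\alpha$ with cross section $X\times Y$.

\subsection{A spring on the number of particles between two markers}

We add two planes, called markers, with the crystal between them. The first defines the origin $z=0$. The position $\zeta$ of the second is a thermal variable. Thus neither is tied to the laboratory.

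The \emph{zone} of a marker is the region within a distance $\ell$ of it, and its \emph{cap} is the region within $\ell_c=\ell+2r_0$. The caps may not overlap. What remains of the box is a solid \emph{slab} and a liquid slab, of thicknesses $L_s$ and $L_l$.

Let $\theta(z)$ rise smoothly from $0$ for $z\le-\ell$ to $1$ for $z\ge\ell$. With $-\ell_c\le z_j<Z-\ell_c$, the number of particles between the markers is
\begin{equation}\label{count}
Q=\sum_j[\theta(z_j)-\theta(z_j-\zeta)].
\end{equation}
From now on $Q$ denotes this count. The energy of the pinned system is
\begin{align}
U'={}&\sum_{\ell<z_j<\zeta-\ell}e_j^s+\sum_{\zeta+\ell<z_j<Z-\ell}e_j^l\nonumber\\
&+I_1(c_1)+I_2(c_2)+W(Q).\label{Up}
\end{align}
Here $c_i$ is the configuration in cap $i$ relative to its marker. The interface energies $I_i$ replace the energies of the particles in the zones. They are \emph{arbitrary}, except that they must be bounded below, invariant under lateral translations, and infinite if the cap holds more than some number $N_c$ of particles. The bias $W$ is any function that is bounded on a window $Q_-\le Q\le Q_+$ and infinite outside it. Normally $W=\frac{\kappa}{2}(Q-a)^2$ on the window.

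Configurations are sampled with the weight
\begin{equation}\label{measure}
e^{-\beta(U'+pAZ)}\,dZ\,d\zeta\,d^{3N}r/N!.
\end{equation}

\subsection{The slabs are unperturbed}

Call the part of a cap that lies between its zone and a slab a \emph{wall}. Each wall has thickness $2r_0$. For $n$ particles of phase $\alpha$ between frozen walls $b$ and $b'$, define the isobaric partition function
\begin{equation}\label{Xi}
\Xi_\alpha(n|b,b')=\int_0^\infty\!dL\,e^{-\beta pAL}\int\frac{d^{3n}r}{n!}\,e^{-\beta U_\alpha}.
\end{equation}
The energy $U_\alpha$ is the sum of $e_j^\alpha$ over the $n$ mobile particles and over the wall particles within $r_0$ of the slab. It depends only on the slab and its two walls. Apart from $W$, every other term of Eq. (\ref{Up}) depends on a single cap.

Change variables from $(Z,\zeta)$ to $(L_s,L_l)$. The Jacobian is one, and $Z=L_s+L_l+4\ell_c$. If the solid slab holds $n$ particles, then $Q=n+s$. The contribution $s$ of the caps depends only on $c_1$ and $c_2$, and $0\le s\le2N_c$. Let $N'$ be the number of particles outside the caps, and let $w=e^{-\beta W}$. For any function $O$,
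\begin{align}
\langle O(Q)\rangle'\propto\int d\mathcal C\sum_n\,&O(n+s)\,w(n+s)\nonumber\\
&\times\Xi_s(n)\,\Xi_l(N'-n).\label{fact}
\end{align}
The positive measure $d\mathcal C$ collects the weights of the two caps, and the wall arguments are suppressed.

This factorization is exact. Given the caps and $n$, each slab is distributed as the pure phase at the pressure $p$ and temperature $T$, independently of $W$ and $I_i$. Both ingredients are needed for this. The count (\ref{count}) keeps the field out of the slabs, and the freedom of the markers gives the two slabs the same pressure.

\subsection{Computing $\Delta\mu$ from one equilibrium run}

Fix an integer $\nu\ge1$ smaller than the width of the window. The natural choice is the number of particles in one period of the crystal along $z$. We will compare states that differ by the transfer of $\nu$ particles between the slabs.

The measure $d\mathcal C$ and the number $s$ do not change when the second cap is shifted by a lateral vector $\mathbf t$. Write $\Xi_\alpha(n;\mathbf t)$ for the slab functions after this shift, and use a bar for the average over $\mathbf t$. In Eq. (\ref{fact}) we may then replace the product of slab functions by
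\begin{equation}
\Omega(n)=\overline{\Xi_s(n;\mathbf t)\,\Xi_l(N'-n;\mathbf t)}.
\end{equation}

The window guarantees that each slab holds at least
\begin{equation}
n_0=\min(Q_-,N-Q_+)-2N_c
\end{equation}
particles, and we take $n_0>0$. Let $\epsilon_s$ and $\epsilon_l$ be the smallest numbers for which
\begin{align}
\left|\ln\frac{\overline{\Xi}_s(n+\nu)}{\overline{\Xi}_s(n)}+\beta\nu\mu_s\right|&\le\epsilon_s,\label{eps_s}\\
\left|\ln\frac{\Xi_l(n+\nu;\mathbf t)}{\Xi_l(n;\mathbf t')}+\beta\nu\mu_l\right|&\le\epsilon_l\label{eps_l}
\end{align}
hold for all $n\ge n_0$, all $\mathbf t,\mathbf t'$, and all walls of finite energy. These numbers measure how far the work of thickening a slab of one pure phase differs from its bulk value. They contain no reference to a solid-liquid interface.

Suppose that both $n+s$ and $n+s+\nu$ lie in the window, and put $n_l=N'-n$. Then Eqs. (\ref{eps_s}) and (\ref{eps_l}) give
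\begin{align}
\Omega(n+\nu)&\le\overline{\Xi}_s(n+\nu)\,\sup_{\mathbf t}\Xi_l(n_l-\nu;\mathbf t)\nonumber\\
&\le e^{-\beta\nu\Delta\mu+\epsilon_s+\epsilon_l}\;\overline{\Xi}_s(n)\,\inf_{\mathbf t}\Xi_l(n_l;\mathbf t)\nonumber\\
&\le e^{-\beta\nu\Delta\mu+\epsilon_s+\epsilon_l}\;\Omega(n).
\end{align}
Exchanging $\sup$ and $\inf$ gives the matching lower bound, so that
\begin{equation}\label{quasi}
\left|\ln\frac{\Omega(n+\nu)}{\Omega(n)}+\beta\nu\Delta\mu\right|\le\epsilon_s+\epsilon_l.
\end{equation}

Now consider the two averages
\begin{equation}
S_\pm=\left\langle e^{-\beta[W(Q\pm\nu)-W(Q)]/2}\right\rangle',
\end{equation}
which we take to be nonzero. Insert them in Eq. (\ref{fact}), and shift $n\to n+\nu$ in the sum for $S_-$. With a common constant of proportionality,
\begin{align}
S_+&\propto\int d\mathcal C\sum_n\sqrt{w(n+s)\,w(n+s+\nu)}\;\Omega(n),\\
S_-&\propto\int d\mathcal C\sum_n\sqrt{w(n+s)\,w(n+s+\nu)}\;\Omega(n+\nu).
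\end{align}
All terms are nonnegative, and Eq. (\ref{quasi}) applies to every nonzero term. It therefore applies to the ratio $S_-/S_+$. This proves the main result: \emph{for any bias $W$, any interface energies $I_i$ and any distance from coexistence, the estimator}
\begin{equation}\label{est}
\Delta\hat\mu=\frac{k_BT}{\nu}\ln\frac{S_+}{S_-}
\end{equation}
\emph{satisfies}
\begin{equation}\label{bound}
|\Delta\hat\mu-\Delta\mu|\le\frac{k_BT}{\nu}\,(\epsilon_s+\epsilon_l).
\end{equation}

For a harmonic spring whose samples stay farther than $\nu$ from the edges of the window, Eq. (\ref{est}) reads
\begin{equation}\label{harm}
\Delta\hat\mu=\frac{k_BT}{\nu}\ln\frac{\langle e^{-\beta\kappa\nu(Q-a)/2}\rangle'}{\langle e^{+\beta\kappa\nu(Q-a)/2}\rangle'}.
\end{equation}
If $Q$ is Gaussian, this is simply the mean force $F$. No factor $\Delta Q/N$ has to be measured.

\subsection{Computing coexistence state points}

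The Newton-Raphson iteration of Ref. \cite{pedersen2013} needs the derivatives of $\Delta\mu$. Those of $\Delta\hat\mu$ are available in the same run. Let $\langle\cdot\rangle_\pm$ be averages reweighted with the exponentials in $S_\pm$, and let $V=AZ$ and $H=U'-W+pV$. Differentiating Eq. (\ref{est}) at fixed $X$, $Y$ and $\beta W$ gives
\begin{align}
\frac{\partial\Delta\hat\mu}{\partial p}&=\frac{\langle V\rangle_--\langle V\rangle_+}{\nu},\label{dp}\\
\frac{\partial(\beta\Delta\hat\mu)}{\partial\beta}&=\frac{\langle H\rangle_--\langle H\rangle_+}{\nu}.\label{db}
\end{align}

\subsection{Algorithm}

At a given $p$ and $T$:
\begin{description}
\item[i] Choose $X$ and $Y$ to fit the unstrained crystal, and set $\nu$.
\item[ii] Prepare a two-phase configuration with a marker on each interface.
\item[iii] Equilibrate with the weight (\ref{measure}), adjusting $a$ until the slabs are of similar size.
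\item[iv] Keep $a$ fixed, accumulate $S_\pm$, and evaluate Eq. (\ref{est}).
\item[v] If a coexistence point is wanted, take a Newton-Raphson step with Eq. (\ref{dp}) or (\ref{db}) and return to step i.
\end{description}
As in IP, the lattice constant is an input. A small error in it enters $\mu_s$ only at second order, since the unstrained crystal minimizes the Gibbs free energy.

\section{Binding the markers to the interfaces}\label{sec:bind}

A structural order parameter is still useful, but only to attach the markers. Let $q_j$ be a bounded measure of local crystallinity of range $r_0$, such as a local bond-order parameter \cite{steinhardt1983}. Let $q_0$ lie between its solid and liquid values. Let $\eta(z)$ be smooth and odd, positive for $0<z<\ell$, and zero for $|z|\ge\ell$. A simple choice is
\begin{align}
I_1&=\sum_{{\rm zone}\,1}\big[e_j-\lambda\,\eta(z_j)(q_j-q_0)\big],\\
I_2&=\sum_{{\rm zone}\,2}\big[e_j+\lambda\,\eta(z_j-\zeta)(q_j-q_0)\big].
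\end{align}
For $\lambda>0$, each marker favors order on its solid side and disorder on its liquid side. As long as no penalty is triggered, $U'$ is the physical energy plus the $\lambda$ terms and the spring. The bound (\ref{bound}) does not depend on $q_j$, $q_0$, $\eta$ or $\lambda$.

The spring exerts forces along $z$ only. On particle $j$ and on the second marker they are
\begin{align}
F_j&=-W'(Q)\,[\theta'(z_j)-\theta'(z_j-\zeta)],\\
F_\zeta&=-W'(Q)\sum_j\theta'(z_j-\zeta),
\end{align}
where the primes denote derivatives. The force $F_j$ vanishes outside the zones, and all forces cost $O(N)$ operations. A move of the first marker is an opposite translation of everything else.

The volume measure matters. A Monte Carlo move that changes $Z$ to $Z'$ symmetrically, and rescales all $z_j$ and $\zeta$, must carry the factor $(Z'/Z)^{N+1}$. Another power would add a multiple of $k_BT\ln Z$ to the free energy and spoil the factorization (\ref{fact}).

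\section{Errors for the Lennard-Jones and other short-ranged models}\label{sec:err}

\subsection{Systematic error at finite slab thickness}

We now prove that $\epsilon_s$ and $\epsilon_l$ are exponentially small. Let $p>0$, and let $e_j^\alpha$ consist of three parts.
\begin{description}
\item[i] Half of the pair energies of particle $j$. The pair potential is bounded below by $-u_0\le0$, may be $+\infty$, and vanishes at distances of $r_0$ or more.
\item[ii] A bounded term of range $r_0$, with values in an interval of width $\phi_0$. It contains the penalty and any bounded many-body energy.
\item[iii] A density limit, which makes $e_j^\alpha$ infinite if $[z_j,z_j+r_0)$ holds more than $m$ particles.
\end{description}
The number $m$ may be as large as desired, and for hard cores the limit holds automatically. The truncated Lennard-Jones (LJ) model is covered. For its penalty one can charge $\phi_0$ whenever the mean of $q_i$ in a sphere around $j$ has a value characteristic of the wrong phase.

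We use a transfer operator in the particle index, as for one-dimensional fluids \cite{vanhove1950}. Order the particles of a slab by $z$, which removes the $1/n!$ in Eq. (\ref{Xi}). A \emph{block} $\tau$ is a run of consecutive particles, described by their lateral positions and the gaps between them along $z$. Regular blocks have $n_b=2m+1$ particles. By (iii), a block of finite energy with at least $n_b$ particles spans at least $2r_0$. Hence no particle is within range of both neighboring blocks, and only adjacent blocks interact.

Give a regular block the measure $\omega(d\tau)=e^{-\beta[U_\alpha(\tau)+pAL(\tau)]}d\tau$, where $U_\alpha(\tau)$ is its energy in isolation and $L(\tau)$ is its extent. The total measure is positive and finite, because the energy is bounded below and $p>0$. Let $E(\tau,g,\tau')$ be the energy change when two isolated blocks are brought to a gap $g$. It is zero for $g\ge r_0$. At most $m$ particles of each block are within range of the other, so $E\ge-E_0$ with $E_0=m^2u_0+2m\phi_0$. The transfer kernel
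\begin{equation}
K(\tau,\tau')=\int_0^\infty dg\,e^{-\beta[pAg+E(\tau,g,\tau')]}
\end{equation}
therefore obeys
\begin{equation}\label{Kb}
e^{-\beta pAr_0}\le\beta pA\,K(\tau,\tau')\le e^{\beta E_0}.
\end{equation}

Jentzsch's theorem \cite{schaefer1974} applies to a strictly positive, square-integrable kernel on a finite measure space. It states that the operator has a simple eigenvalue $\Lambda>0$ with positive right and left eigenfunctions $\psi$ and $\tilde\psi$, and that the rest of the spectrum lies in a disc of smaller radius. Write that radius as $\Lambda e^{-n_b/\xi_\alpha}$. Then $\xi_\alpha$ is the correlation length of the pure phase along $z$, measured in particles.

Normalize $\int\psi\tilde\psi\,d\omega=1$ and fix $\xi>\xi_\alpha$. The operator $(K/\Lambda)^M$ differs from the projection on $\psi$ by $O(e^{-Mn_b/\xi})$ in norm. Applying one more bounded kernel on each side turns this into a pointwise estimate. By Eq. (\ref{Kb}) and the eigenvalue equations, $\psi$ and $\tilde\psi$ lie between positive constants. Thus, uniformly in $\tau$ and $\tau'$,
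\begin{equation}\label{KM}
K^M(\tau,\tau')=\Lambda^M\psi(\tau)\tilde\psi(\tau')\big[1+O(e^{-Mn_b/\xi})\big].
\end{equation}

Divide a slab into $M+1$ regular blocks and two end blocks of $i\ge n_b$ and $j\ge n_b$ particles, so that $n=i+j+(M+1)n_b$. Each wall interacts only with its end block. Integrating out an end block and its two adjoining gaps leaves a nonnegative function of the neighboring regular block. Since these functions are nonnegative, the relative error in Eq. (\ref{KM}) carries over unchanged:
\begin{equation}\label{ends}
\Xi_\alpha(n|b,b')=\Lambda^M\Gamma_i(b)\Gamma_j'(b')\big[1+O(e^{-Mn_b/\xi})\big],
\end{equation}
uniformly in $i$, $j$, $b$ and $b'$. Here $\Gamma_i$ and $\Gamma'_j$ are the integrals of the two end functions against $\psi\,d\omega$ and $\tilde\psi\,d\omega$. They are finite. They are also positive for walls of finite energy, because configurations with all gaps above $r_0$ contribute.

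The same slab can be divided with end sizes $(i+1,j)$ or $(i,j+1)$. Comparing the two forms of Eq. (\ref{ends}) as $M\to\infty$ gives
\begin{equation}
\frac{\Gamma_{i+1}(b)}{\Gamma_i(b)}=\frac{\Gamma'_{j+1}(b')}{\Gamma'_j(b')}.
\end{equation}
Both sides must equal a constant $\varrho$ that is independent of $i$, $j$, $b$ and $b'$. Comparing $(i+n_b,M)$ with $(i,M+1)$ gives $\varrho^{n_b}=\Lambda$. Choosing $i=n_b$ and $n_b\le j<2n_b$, we obtain
\begin{equation}\label{geom}
\Xi_\alpha(n|b,b')=\varrho^{\,n-3n_b}\,\Gamma_{n_b}(b)\Gamma'_{n_b}(b')\big[1+O(e^{-n/\xi})\big].
\end{equation}
This identifies $\varrho=e^{-\beta\mu_\alpha}$.

Finally, $K$ and $\omega$ are invariant under a common lateral shift, and the leading eigenvalue is simple. Hence $\psi$ and $\tilde\psi$ are invariant, and so are $\Gamma_{n_b}(b)$ and $\Gamma'_{n_b}(b')$ when either wall is shifted. The amplitudes thus cancel in Eqs. (\ref{eps_s}) and (\ref{eps_l}), leaving $\epsilon_\alpha=O(e^{-n_0/\xi})$. Together with Eq. (\ref{bound}) this proves that \emph{for any $\xi>\max(\xi_s,\xi_l)$ and all sufficiently large $n_0$,}
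\begin{equation}\label{expo}
|\Delta\hat\mu-\Delta\mu|\le C\,\frac{k_BT}{\nu}\,e^{-n_0/\xi},
\end{equation}
\emph{where $C$ is independent of $N$, $\nu$, the bias and the interface energies.}

The constants $C$ and $\xi_\alpha$ depend on the cross section, and we have not proved bounds that are uniform in $A$. In particular, $\xi_s$ can be long, since a crystal loses its lateral position and its layering only slowly along $z$. This is why Eq. (\ref{eps_s}) averages over lateral shifts and compares slabs that differ by a whole period. Equation (\ref{bound}) can therefore be much sharper than Eq. (\ref{expo}).

The thermodynamic limit at fixed box shape is covered by the argument of Sec. \ref{sec:bias}, under its assumption (b). For the count (\ref{count}), $\mu_s(h)=\mu_s-h$ and $\mu_l(h)=\mu_l$ identically. Hence $h_*=\Delta\mu$ and $F\to\Delta\mu$. The error (\ref{bias}) is absent to all orders.

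\subsection{Dependence on the positions of the interfaces}

The free energy along $Q$ has periodic ``wiggles'' caused by the lattice \cite{pedersen2013,troster2005}. Equation (\ref{est}) already accounts for them, whatever their size. It is nevertheless useful to know when the plain mean force suffices.

Consider the thick-slab limit, with $\epsilon_\alpha=0$ and the window removed. By Eq. (\ref{quasi}), the weight of $Q$ without the spring is $e^{-\beta\Delta\mu Q}$ times a positive measure of period $\nu$. Its normalized Fourier coefficients obey $|c_j|\le1$. Let $\sigma^2=k_BT/\kappa$ and $y=e^{-2\pi^2\sigma^2/\nu^2}$. Integrating against the Gaussian weight of the spring gives the Gibbs free energy of the pinned system,
\begin{align}
G'(a)&=a\Delta\mu-k_BT\ln\vartheta(a-\Delta\mu/\kappa)+\text{const.},\\
\vartheta(x)&=1+\sum_{j\ne0}c_j\,y^{j^2}e^{2\pi ijx/\nu}.
\end{align}
Since $F=\partial G'/\partial a$, we find for $\sigma\ge\nu/2$ that
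\begin{equation}
|F-\Delta\mu|\le\frac{4\pi k_BT}{\nu}\,\frac{\sum_{j\ge1}jy^{j^2}}{1-2\sum_{j\ge1}y^{j^2}}\le\frac{13\,k_BT}{\nu}\,y.
\end{equation}
At $\sigma=\nu$ this is below $4\times10^{-8}k_BT/\nu$ for wiggles of any amplitude. Large wiggles can still slow down the sampling.

\subsection{Statistical error}

The exponential averages in Eq. (\ref{harm}) could be noisier than the mean force. To estimate the cost we use a model, in which $Q(t)$ diffuses with coefficient $D$ in the harmonic well (compare Ref. \cite{pedersen2015}). Put $x=(Q-\langle Q\rangle')/\sigma$ and $\gamma=\nu/2\sigma$. For a long run, the error of Eq. (\ref{harm}) is the time average of $-(2k_BT/\nu)e^{-\gamma^2/2}\sinh\gamma x$.

Expand this function in Hermite polynomials. Polynomials of different degree are uncorrelated, and the one of degree $n$ has the autocorrelation $n!\,e^{-nDt/\sigma^2}$. For a run of length $t_{\rm sim}$ this gives
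\begin{equation}\label{var}
{\rm Var}\,\Delta\hat\mu\simeq\frac{2(k_BT)^2}{D\,t_{\rm sim}}\sum_{n\ \rm odd}\frac{\gamma^{2n-2}}{n\;n!}.
\end{equation}
The first term is the variance of the mean force, which does not depend on $\kappa$. For $\sigma\ge\nu/2$ the remaining terms add less than $6\%$.

\subsection{Size of the error that is removed}

The published LJ data indicate how large the error (\ref{bias}) can be. At $T=0.8$, $p=1.5$ and $N=5120$, Ref. \cite{pedersen2013} reports $\Delta\mu_{\rm lin}=0.080$. The order parameter is a Bragg amplitude $|\rho_{\bf k}|$, normalized by $N^{-1/2}$, with the values $55.04$ in the solid and $0.93$ in the liquid. Thus $\Delta q=0.756$ and $h_*\approx0.106$.

For $h>0$, a field on this amplitude acts to leading order in $N$ like a potential $-h\cos({\bf k}\cdot{\bf r}+\text{const.})$ on every particle. Hence $\chi_l=\beta S(k)/2$. Gaussian density fluctuations give the structure factor $S(k)=4(0.93)^2/\pi=1.10$. The liquid then contributes $\chi_lh_*^2/2\approx4\times10^{-3}$ to the error, or $5\%$ of $\Delta\mu$. For comparison, the statistical error quoted there near coexistence is $2\times10^{-4}$.

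This is an order-of-magnitude estimate only. The crystal contributes with the opposite sign, finite-size terms also enter, and the quoted data do not determine either.

\subsection{Guidelines for choosing the parameters}

For the LJ system above, a (100) plane holds 128 particles. Successive planes differ only by a lateral shift, so $\nu=128$ is appropriate. Equation (\ref{var}) suggests $\nu/2\le\sigma\le\nu$, and the anchor $a\approx N/2+\Delta\mu/\kappa$ gives slabs of equal particle number.

The zones should be somewhat wider than the interfaces. For a sharp interface, a marker can exert a force of about $\lambda\,\Delta q\max\eta$ per particle transferred, where $\Delta q$ is now the contrast in $q_j$. This should be well above $|\Delta\mu|$. These choices affect the efficiency, while Eq. (\ref{bound}) holds for all of them.

\section{Advantages and drawbacks of marker pinning}\label{sec:adv}

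We first place the method among earlier ones. The geometry, the spring and the root finding are those of IP \cite{pedersen2013,pedersen_short}, which has since been extended to hard particles \cite{thapar2014} and to growth rates \cite{pedersen2015}. Cheng, Tribello and Ceriotti \cite{cheng2015} studied planar interfaces away from coexistence. They convert an order parameter into a number of solid particles with zero-field coefficients, so Sec. \ref{sec:bias} applies to the slope of their two-phase plateau. It does not apply to the difference between the pure-phase minima, but that requires sampling the whole transformation. Recent direct coexistence methods \cite{smallenburg2024} are accurate, but they locate only the zero of $\Delta\mu$. Thermodynamic integration \cite{frenkel1984,vega2008} works away from coexistence, but needs a reversible path for each phase.

Several ingredients used here have precedents. Reading a chemical potential from the potential step that balances two regions is the basis of adaptive-resolution and spatially resolved integration methods for fluids \cite{agarwal2014,heidari2018}. Perego, Salvalaglio and Parrinello \cite{perego2015} used a force region that follows a growing crystal, and molds \cite{espinosa2014} use localized fields to induce order. Equation (\ref{est}) is a ratio of Bennett's type \cite{bennett1976}. Exponentially accurate transition points are known for lattice models \cite{borgs1992}. To our knowledge, the new elements are the error formula (\ref{bias}), the spring on a count between free markers, and the bounds (\ref{bound}) and (\ref{expo}).

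The main advantage over IP is that one run converges to the correct $\Delta\mu$ at a finite distance from coexistence. The pure-phase values of the order parameter are not needed, and it need not be linear in the amount of crystal.

A second advantage is that the interface does not have to be physical. Low interface mobility limits IP \cite{pedersen2013}, and it enters Eq. (\ref{var}) through $D$. Since $I_i$ is arbitrary, one may soften repulsions or lower bonding barriers inside the zones without changing the bound. Whether a particular modification increases $D$ has to be found by simulation. The derivation also never required $e_j^s$ and $e_j^l$ to come from the same potential. It therefore applies to two crystals that fit the same cross section, or to a crystal and a reference fluid.

There are also drawbacks. The metastable slab is no longer stabilized by a field, so at deep supercooling the penalties will be triggered and $\Delta\mu$ will depend on their definition. The result refers to the chosen cross section, and the finite-size corrections of the pure phases \cite{polson2000} remain. The proofs do not cover long-ranged forces. Finally, the method has not yet been tested in a simulation.

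\section{Summary}

A spring on a crystalline order parameter measures the field that restores coexistence. Converting this field to $\Delta\mu$ with zero-field coefficients leaves an error that does not vanish in large systems. A spring on the number of particles between two free markers leaves the bulk phases unperturbed. It yields $\Delta\mu$ from a single equilibrium run, with a systematic error bounded by properties of the pure phases alone. For short-ranged models at positive pressure and fixed cross section, this error decays exponentially with the thickness of the slabs.

\end{document}
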